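# Cutting leaves from plane trees: a proof by the binomial theorem and an induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hackl, Heuberger, Kropf and Prodinger studied the size of a random plane tree after $r$ rounds of leaf removal. They found its mean, variance and factorial moments, and proved a normal limit law with rate $O(n^{-1/2})$. We give a short elementary proof of all these statements. The moments come from the binomial theorem. The limit law comes from an induction showing that the probability generating polynomials have no zeros near $1$. The same argument handles their other three reductions.

## 1. The theorem and its previous proofs

A *plane tree* is a rooted tree in which the children of each node are ordered. Its *branches* are the subtrees rooted at the children of the root. One round of *leaf cutting* deletes all childless nodes, so a one-node tree becomes empty.

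Let $X_{n,r}$ be the number of nodes left after $r$ rounds, starting from a uniformly random plane tree with $n$ nodes. Write $x^{\underline d}=x(x-1)\cdots(x-d+1)$, and let $\Phi$ be the standard normal distribution function. The integers $r\ge0$ and $d\ge1$ are fixed, and implied constants may depend on them.

**Theorem 1** ([1, Theorems 1 and 2]). *Put*
$$\mu=\frac1{r+1},\qquad c=-\frac{r(r-1)}{6(r+1)},\qquad \sigma^2=\frac{r(r+2)}{6(r+1)^2}.$$
*As $n\to\infty$,*
$$\mathbb E X_{n,r}=\mu n+c+O(n^{-1}),\qquad \operatorname{Var}X_{n,r}=\sigma^2n+O(1),\tag{1}$$
$$\mathbb E X_{n,r}^{\underline d}=\mu^dn^d+d\mu^{d-2}\Big(\mu c+\frac{d-1}2(\sigma^2-\mu)\Big)n^{d-1}+O(n^{d-2}).\tag{2}$$
*If $r\ge1$, then also*
$$\sup_{x\in\mathbb R}\Big|\mathbb P\Big(\frac{X_{n,r}-\mu n}{\sigma\sqrt n}\le x\Big)-\Phi(x)\Big|=O(n^{-1/2}).\tag{3}$$

Written out, the coefficient of $n^{d-1}$ in (2) is
$$\frac{d\,(dr^2-4dr-3r^2-6d+6r+6)}{12(r+1)^d},$$
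as in [1]. The error term stated there is the weaker $O(n^{d-3/2})$.

### Previous proofs

The proof in [1] iterates an operator on generating functions and solves the iteration with Fibonacci polynomials. It expresses the moments through Narayana polynomials, then applies singularity analysis and computer algebra. For (3) it uses Wagner's central limit theorem for additive tree parameters, substituting a quantitative quasi-power theorem into the proof of that result.

The simplest previous proof I know is due to Hackl, Heuberger and Wagner [2]. It covers simply generated trees and replaces the operator by a root decomposition. It obtains (1) by implicit differentiation and singularity analysis. It obtains (3) from Drmota's limit theorem for implicitly defined generating functions [4, Theorem 2.23], again with a quantitative quasi-power theorem substituted into its proof. It does not give (2) for $d\ge3$.

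Ralaivaosaona, Šileikis and Wagner [3] derive asymptotic normality for all four reductions of [1] from a general theorem on Galton–Watson trees, without a rate.

### What is new

We keep the root decomposition of [2] and replace everything after it.

- All factorial moments are read off one binomial expansion (Section 3).
- The general limit theorems are replaced by a short induction giving a zero-free disc (Section 4). After that, $X_{n,r}$ can be treated as if it were a sum of $n$ independent coin tosses.

The proof uses no analytic continuation, contour integration, implicit function theorem, quasi-power theorem or computer algebra. Beyond basic algebra and calculus, its only input is Esseen's smoothing inequality, which also underlies the earlier proofs of (3).

Section 5 is not needed for Theorem 1. It treats the other three reductions and corrects a moment formula in [1]. It also gives the rate $O(n^{-1/2})$ for the two "old" reductions, which appears to be new.

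## 2. A quadratic equation

Call a power series in $s$ *tame* if its radius of convergence exceeds $1$. Write
$$\omega(s)=\sqrt{1-s}=\sum_{n\ge0}b_ns^n,\qquad b_0=1,\quad b_n=\Big(1-\frac3{2n}\Big)b_{n-1}.$$

We use one simple estimate throughout. Let $a_n=[s^n](1-s)^\kappa$ for a non-integer $\kappa$. These numbers are nonzero and $a_{n-1}/a_n\to1$. Given $\theta>1$, only finitely many of these ratios exceed $\theta$ in modulus. Hence there is a constant $C$ with
$$|a_{n-j}|\le C\theta^j|a_n|\qquad(0\le j\le n).\tag{4}$$
In particular, $[s^n]\,f(s)(1-s)^\kappa=O(|a_n|)$ for every tame $f$.

**Trees that vanish.** Give each node the weight $z=s/4$, and let $T_r(s)$ be the total weight of the trees that vanish within $r$ rounds. A tree vanishes within $r+1$ rounds exactly when all its branches vanish within $r$. Thus
$$T_0=0,\qquad T_{r+1}=\frac{z}{1-T_r}.$$
By induction, $T_r$ is tame and
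$$T_r(1)=\frac r{2(r+1)},\qquad T_r'(1)=\frac{r(r+2)}{6(r+1)}.\tag{5}$$
Indeed, $T_r$ has nonnegative coefficients and stays below $1$ slightly beyond $s=1$, so $T_{r+1}$ is tame. The values follow from the recursion and its derivative, which at $s=1$ reads $T_{r+1}'=T_{r+1}+4T_{r+1}^2T_r'$.

**All trees.** Let $X(\tau)$ be the number of nodes of $\tau$ left after $r$ rounds. Put $A=T_r$, and define the formal series
$$F(s,y)=\sum_\tau z^{|\tau|}(1+y)^{X(\tau)}.$$
If $\tau$ has branches $\tau_i$, then $X(\tau)=1+\sum_iX(\tau_i)$ unless $\tau$ vanishes. In that case the left side is $0$ and the right side is $1$. Therefore, as in [2],
$$F=\frac{(1+y)z}{1-F}-yA.$$
So $1-F$ and $F+yA$ have product $(1+y)s/4$ and sum $1+yA$. The square of their difference is then $(1+yA)^2-(1+y)s$, which gives
$$1-yA-2F=\sqrt{1-s-yP+y^2Q},\qquad P=s-2A,\quad Q=A^2.\tag{6}$$
The square root is the formal one with constant term $1$.

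Setting $y=0$ shows that the trees with $n\ge1$ nodes have total weight $-b_n/2$. The coefficient of $s^n$ on the left of (6) is therefore
$$b_n\Big(\mathbb E(1+y)^{X_{n,r}}+\frac y2\,\mathbb P(X_{n,r}=0)\Big)=b_n\,\mathbb E(1+y)^{Y_n},$$
where $Y_n$ is obtained from $X_{n,r}$ by replacing the value $0$ with a fair coin toss in $\{0,1\}$.

The probability $\mathbb P(X_{n,r}=0)=-2b_n^{-1}[s^n]A$ is exponentially small, by tameness and (4) with $j=n$. Both variables lie in $[0,n]$, so it suffices to prove (1)–(3) for $Y_n$.

Put $\varphi_0=1$ and $\varphi_n(y)=\mathbb E(1+y)^{Y_n}$. We have shown that
$$g:=\sum_{n\ge0}b_n\varphi_n(y)s^n=\sqrt{1-s-yP(s)+y^2Q(s)},\tag{7}$$
where $P$ and $Q$ are tame and have no constant term. By (5), the constants of Theorem 1 satisfy
$$\mu=P(1),\qquad c=\frac{P'(1)-\mu}2,\qquad \sigma^2=\mu-\mu^2-4\mu c-2Q(1).\tag{8}$$
Indeed, the three right sides are $1-2A(1)$, $A(1)-A'(1)$ and $\big(r+\frac23r(r-1)-\frac12r^2\big)/(r+1)^2$.

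The rest of the proof makes no further use of trees.

## 3. The moments

The following lemma is an elementary case of Darboux's lemma (compare [5]).

**Lemma 2.** *For tame $f$ and $d\ge1$,*
$$\frac{[s^n]\,f\omega^{(d)}}{b_n}=f(1)n^d+\Big(\frac{d(d-2)}2f(1)-\Big(d-\frac32\Big)f'(1)\Big)n^{d-1}+O(n^{d-2}).$$

*Proof.* For $k\ge0$, the recursion for $b_n$ gives
$$\frac{[s^n]\,\omega^{(k)}}{b_n}=\prod_{i=1}^k\Big(n+i-\frac32\Big)=n^k+\frac{k(k-2)}2n^{k-1}+O(n^{k-2}).$$
Write $f=f(1)-f'(1)(1-s)+(1-s)^2h$, where $h$ is tame. Since $(1-s)\omega^{(d)}=(d-\frac32)\omega^{(d-1)}$, the first two summands give the stated expansion.

It remains to bound the contribution of $h\cdot(1-s)^2\omega^{(d)}$. The series $(1-s)^2\omega^{(d)}$ has coefficients $O(n^{d-2}|b_n|)$. For $d\ge2$ this holds because it is a constant multiple of $\omega^{(d-2)}$. For $d=1$ its coefficients are $(b_{n-1}-b_n)/2=O(|b_n|/n)$. By (4), multiplication by $h$ preserves the bound. ∎

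**Proof of (1) and (2).** The binomial theorem turns (7) into
$$g=\sum_{k\ge0}\frac{(yP-y^2Q)^k}{k!}\,\omega^{(k)}.$$
Since $\mathbb EY_n^{\underline d}=d!\,[y^d]\varphi_n$, we get
$$\mathbb EY_n^{\underline d}=\frac1{b_n}[s^n]\Big(P^d\omega^{(d)}-d(d-1)P^{d-2}Q\,\omega^{(d-1)}+\sum_{1\le k\le d-2}f_k\,\omega^{(k)}\Big),$$
where the $f_k$ are tame. For $d=1$ only the first term is present. Lemma 2 gives
$$\mathbb EY_n^{\underline d}=\mu^dn^d+d\mu^{d-2}\Big(\frac{d-2}2\mu^2-\Big(d-\frac32\Big)\mu P'(1)-(d-1)Q(1)\Big)n^{d-1}+O(n^{d-2}).$$
By (8), the large bracket equals $\mu c+\frac{d-1}2(\sigma^2-\mu)$. This proves (2). The cases $d=1,2$ give (1), because $\operatorname{Var}Y_n=\mathbb EY_n^{\underline2}+\mathbb EY_n-(\mathbb EY_n)^2$. ∎

## 4. The normal law

**Lemma 3.** *There is a $\delta>0$ such that no $\varphi_n$ has a zero in the complex disc $|y|\le\delta$.*

*Proof.* Put $\zeta=s+yP-y^2Q$, and let subscripts on $g,\zeta,P,Q$ denote coefficients in $s$. Differentiating $g^2=1-\zeta$ in $s$ and multiplying by $g$ gives $2(1-\zeta)g'=-\zeta'g$. Comparing coefficients yields the classical recurrence for a square root:
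$$g_n=\sum_{j=1}^n\Big(1-\frac{3j}{2n}\Big)\zeta_j\,g_{n-j}\qquad(n\ge1).$$
Divide by $b_n$. The summand $s$ of $\zeta$ contributes exactly $\varphi_{n-1}$, so
$$\varphi_n-\varphi_{n-1}=y\sum_{j=1}^n\Big(1-\frac{3j}{2n}\Big)\frac{b_{n-j}}{b_n}\,(P_j-yQ_j)\,\varphi_{n-j}.\tag{9}$$

Choose $\theta>1$ such that $S=\sum_j(|P_j|+|Q_j|)\theta^{2j}$ is finite, and take $C$ from (4) for the sequence $b_n$. Choose $0<\delta\le1$ with $CS\delta\le1-1/\theta$.

Fix $|y|\le\delta$. We claim that $|\varphi_n|\ge|\varphi_{n-1}|/\theta$ for all $n\ge1$. If this holds for all smaller indices, then $|\varphi_{n-j}|\le\theta^j|\varphi_{n-1}|$ for $1\le j\le n$. Since $|1-3j/(2n)|\le1$, equation (9) gives
$$|\varphi_n-\varphi_{n-1}|\le CS\delta\,|\varphi_{n-1}|\le(1-1/\theta)|\varphi_{n-1}|.$$
This proves the claim. Hence $|\varphi_n|\ge\theta^{-n}>0$. ∎

Inductions on consecutive ratios are familiar from the Lovász local lemma and lattice gases [6]. The idea of deducing normality from the location of zeros goes back to Harper [7]; see [8] for complex zeros. We carry out that deduction in full, using the following textbook result.

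**Esseen's inequality** ([9, Chapter V, §1]). *There is an absolute constant $C_0$ such that, for every real random variable $Z$ and every $L>0$,*
$$\sup_x|\mathbb P(Z\le x)-\Phi(x)|\le C_0\int_{-L}^L\frac{|\mathbb Ee^{iuZ}-e^{-u^2/2}|}{|u|}\,du+\frac{C_0}L.$$

**Proof of (3).** The polynomial $\varphi_n$ has degree at most $n$, and $\varphi_n(0)=1$. By Lemma 3,
$$\varphi_n(y)=\prod_{k=1}^n(1+\alpha_ky)\qquad\text{with }\alpha_k\in\mathbb C,\quad |\alpha_k|\le1/\delta.$$
Comparing the coefficients of $y$ and $y^2$ gives
$$\sum_k\alpha_k=\mathbb EY_n,\qquad \sum_k\alpha_k(1-\alpha_k)=\operatorname{Var}Y_n.$$
For real $|t|\le\delta/2$ we have $|\alpha_k(e^{it}-1)|\le\frac12$. So, uniformly in $k$ and $n$,
$$\log\big(1+\alpha_k(e^{it}-1)\big)=i\alpha_kt-\tfrac12\alpha_k(1-\alpha_k)t^2+O(|t|^3).$$
Summing over $k$ and using (1), we obtain
$$\mathbb Ee^{itY_n}=\exp\big(i\mu nt-\tfrac12\sigma^2nt^2+O(|t|+n|t|^3)\big).$$

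Since $r\ge1$, we have $\sigma>0$. Put $Z=(Y_n-\mu n)/(\sigma\sqrt n)$ and $t=u/(\sigma\sqrt n)$. For a sufficiently small fixed $\varepsilon>0$ and all $|u|\le\varepsilon\sqrt n$,
$$\mathbb Ee^{iuZ}=e^{-u^2/2+\eta},\qquad |\eta|\le C_1\frac{|u|(1+u^2)}{\sqrt n}\le\frac{1+u^2}4.$$
As $|e^\eta-1|\le|\eta|e^{|\eta|}$, the integrand in Esseen's inequality is $O\big(n^{-1/2}(1+u^2)e^{-u^2/4}\big)$ on this range. Taking $L=\varepsilon\sqrt n$ proves (3). ∎

This completes the proof of Theorem 1.

## 5. The other three reductions

A *path* is a tree in which each node has at most one child. The *fringe subtree* of a node consists of that node and its descendants. The other reductions of [1] delete the following nodes in each round.

- **Paths:** every node whose fringe subtree is a path.
- **Old leaves:** every leftmost child that is a leaf.
- **Old paths:** every leftmost child whose fringe subtree is a path.

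Define $B_0(z)=1$ and $B_{r+1}(z)=1+zB_r(z)^2$. Put $\beta_r=B_r(1/4)$ and $\gamma_r=B_r'(1/4)$.

**Theorem 4.** *The size after $r$ rounds of path cutting has the same law as the size after $2^{r+1}-2$ rounds of leaf cutting. For the two old reductions, the size satisfies (1) and (2), and (3) if $r\ge1$, with these constants:*

| Reduction | $\mu$ | $c$ | $\sigma^2$ |
|---|---|---|---|
| Old leaves | $2-\beta_r$ | $-\gamma_r/8$ | $\beta_r-\beta_r^2+(2-\beta_r)\gamma_r/2$ |
| Old paths | $\dfrac2{r+2}$ | $-\dfrac{r(r+1)}{3(r+2)}$ | $\dfrac{2r(r+1)}{3(r+2)^2}$ |

The identity in law and the constants are due to [1].

*Proof for paths.* Let $A_r$ be the weight of the trees that vanish within $r$ rounds. The derivation of (6) applies unchanged with $A=A_r$, so it suffices to show that $A_r=T_{2^{r+1}-2}$.

A tree vanishes within $r+1$ rounds exactly when it is empty or a path after $r$ rounds. Equivalently, all its branches vanish within $r+1$ rounds, and at most one survives $r$ rounds. Hence $A_0=0$ and
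$$A_{r+1}=\frac z{1-A_r}+\frac{z(A_{r+1}-A_r)}{(1-A_r)^2}.$$
Solving gives $A_{r+1}=N(A_r)$, where
$$N(x)=\frac{z(1-2x)}{(1-x)^2-z}.$$
Let $\psi(x)=z/(1-x)$, so that $T_{k+1}=\psi(T_k)$. With $w=1-x$, substitution gives
$$N(\psi(x))=\frac{zw(w-2z)}{(w-z)^2-zw^2}=\psi(\psi(N(x))).$$
Since $N(T_0)=T_2$, it follows that $N(T_k)=T_{2k+2}$ for all $k$. Thus $A_r=T_{2^{r+1}-2}$. ∎

*Proof for the old reductions.* The root is now never deleted. Let $A=A_r$ be the weight of the trees reduced to their root within $r$ rounds, so $A_0=z$.

Split a tree $\tau$ with at least two nodes into its rightmost branch $\tau_2$ and the remaining tree $\tau_1$. Each node other than the root of $\tau_2$ has the same fate as when the two parts are reduced separately. The root of $\tau_2$ can be deleted only once $\tau_1$ is a single node, and its deletion leaves only the root of $\tau$.

Thus $X(\tau)=X(\tau_1)+X(\tau_2)$ unless $X(\tau)=1$, in which case the right side is $2$. With $v=1+y$, this says
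$$F=vz+F^2+(v-v^2)(A-z).$$
Completing the square gives (7) with $g=1-2F$, with $Y_n$ equal to the size itself, and with
$$P=2s-4A,\qquad Q=4A-s.$$
Provided $A$ is tame, Section 3 applies, and so does Section 4 if $\sigma^2>0$. By (8), the constants are
$$\mu=2-4A(1),\qquad c=2\big(A(1)-A'(1)\big),\qquad \sigma^2=-4\mu c-(1-\mu)(2-\mu).\tag{10}$$

*Old paths.* The tree $\tau$ is reduced to its root within $r+1$ rounds exactly when, after $r$ rounds, $\tau_1$ is a single node and $\tau_2$ is a path. The latter condition means that $\tau_2$, reduced on its own, is a single node after $r+1$ rounds. So $A_{r+1}=z+A_rA_{r+1}$, and $A_r=T_{r+1}$ is tame. Now (5) and (10) give the stated constants, and $\sigma^2>0$ for $r\ge1$.

*Old leaves.* Here both parts must be single nodes after $r$ rounds. So $A_{r+1}=z+A_r^2$, and $A_r=zB_r(z)$ is a polynomial. Inserting $A(1)=\beta_r/4$ and $A'(1)=\beta_r/4+\gamma_r/16$ into (10) gives the stated constants.

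For positivity of $\sigma^2=\sigma_r^2$, use $\beta_{r+1}=1+\beta_r^2/4$ and $\gamma_{r+1}=\beta_r^2+\beta_r\gamma_r/2$. These give $1\le\beta_r<2$ and
$$\sigma_0^2=0,\qquad \sigma_{r+1}^2=\frac{\beta_r(2+\beta_r)}8\,\sigma_r^2+\frac{\beta_r^3(2-\beta_r)}{16}.$$
Hence $\sigma_r^2>0$ for $r\ge1$. ∎

**Remark.** Theorem 4 recovers Theorems 3, 5 and 6 of [1], with two corrections to the arXiv text.

- In Theorem 3 there, the second term of the factorial moment lacks the factor $n^{d-1}$.
- In Theorem 6 there, the formula for $d\ge3$ should be replaced by (2). The leading coefficient is $(2/(r+2))^d$, as the mean and variance already force, and there is no term of order $n^{d-1/2}$.

Theorems 4, 7 and 8 of [1] concern statistics other than the size of the reduced tree and are not treated here.

## References

1. B. Hackl, C. Heuberger, S. Kropf and H. Prodinger, *Fringe analysis of plane trees related to cutting and pruning*, Aequationes Math. 92 (2018); arXiv:1704.01095.
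2. B. Hackl, C. Heuberger and S. Wagner, *Reducing simply generated trees by iterative leaf cutting*, Proc. ANALCO 2019; arXiv:1808.00363.
3. D. Ralaivaosaona, M. Šileikis and S. Wagner, *A central limit theorem for almost local additive tree functionals*, Algorithmica 82 (2020); arXiv:1810.00467.
4. M. Drmota, *Random Trees*, Springer, 2009.
5. D. E. Knuth and H. S. Wilf, *A short proof of Darboux's lemma*, Appl. Math. Lett. 2 (1989).
6. A. D. Scott and A. D. Sokal, *The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma*, J. Stat. Phys. 118 (2005).
7. L. H. Harper, *Stirling behavior is asymptotically normal*, Ann. Math. Statist. 38 (1967).
8. J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, *Central limit theorems, Lee–Yang zeros, and graph-counting polynomials*, J. Combin. Theory Ser. A 141 (2016).
9. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
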